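\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{ques}{Question}
\newtheorem*{remark}{Remark}
\newtheorem*{convent}{Conventions}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The vanishing of higher graph characteristic classes for manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p:E\to B$ be an oriented fibration whose fiber satisfies Poincar\'e duality. Every homology class of the Lie graph complex determines a rational characteristic class of $p$. Naef and Stoll raised the problem of finding the relations among these classes when $p$ is a bundle of manifolds, and solved it for graphs with one loop. We solve it for all graphs. If the fiber is a closed topological manifold, then all the classes of positive homological degree vanish, and those of degree zero are generalized Miller--Morita--Mumford classes. The same holds for any fibration whose diagonal admits a fiberwise Poincar\'e embedding.
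\end{abstract}

\section*{Introduction}

Let $p:E\to B$ be an oriented fibration whose fiber $M$ is a Poincar\'e complex of dimension $d$. The rational cohomology of the fibers carries the cup product, its higher homotopies, and the duality pairing. Contracting these along a graph produces characteristic classes. More precisely, let $G_{g,n}$ be the Lie graph complex of connected graphs with $g$ loops and $n$ hairs, graded so that trivalent graphs have degree zero. Each $x\in H_j(G_{g,n})$ gives an operation
$$
\kappa_x: H^*(E;\bq)^{\otimes n}\longrightarrow H^*(B;\bq)
$$
of degree $(g-1)d-j$. For $n=0$ the group $H_j(G_{g,0})$ is $H_j(\Out(F_g);\bq)$, with coefficients twisted by the determinant when $d$ is odd \cite{Kon1,CV}.

The construction goes back to Kontsevich \cite{Kon1,Kon2}. For fibrations it is due to Matsuyuki \cite{Mat} and, with hairs, to Berglund, whose forthcoming work is described in \cite{NS}. For the manifolds $\#_h(S^m\times S^m)$ with a disk removed, Berglund and Madsen \cite{BM} showed that graph homology accounts for the stable rational cohomology of the classifying spaces of homotopy automorphisms and of block diffeomorphisms. This cohomology is very large. The corresponding cohomology for diffeomorphisms, computed by Galatius and Randal-Williams \cite{GRW}, is much smaller. The discrepancy led Naef and Stoll \cite{NS} to the following problem.

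\begin{ques}
{\sl Which relations do the classes $\kappa_x$ satisfy when $p$ is a bundle of manifolds?}
\end{ques}

We give the complete answer for closed fibers. Write $p_!$ for integration along the fiber.

\begin{theorem}\label{main}
Let $p:E\to B$ be an oriented fiber bundle whose fiber is a closed connected topological manifold of dimension $d\ge2$. Let $e\in H^d(E;\bq)$ be the vertical Euler class. Suppose $2g-2+n>0$, and let $a_1,\dots,a_n\in H^*(E;\bq)$.
\begin{enumerate}
\item If $x\in H_j(G_{g,n})$ and $j>0$, then $\kappa_x(a_1,\dots,a_n)=0$.
\item If $x$ is a trivalent graph, then $\kappa_x(a_1,\dots,a_n)=\pm\,p_!(e^g a_1\cdots a_n)$.
\end{enumerate}
More generally, this holds for every oriented Poincar\'e fibration whose diagonal is embedded in the sense of Definition \ref{embedded}, with $e$ the Euler class of the normal fibration of the diagonal.
\end{theorem}

In general there are no further relations. Consider smooth bundles with fiber $\#_h(S^m\times S^m)$, $m\geq 3$, trivialized on a disk. Label the hairs by the vertical Pontrjagin classes $p_i$ with $(m+1)/4\le i\le m-1$. By \cite{GRW}, the classes $p_!(e^gp_{i_1}\cdots p_{i_n})$ of positive degree are algebraically independent in a range of degrees that tends to infinity with $h$. So Theorem \ref{main} lists all stable relations among these graph classes. It also shows that each $\kappa_x$ with $j>0$ is an obstruction to a fiberwise Poincar\'e embedding of the diagonal.

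The closest earlier result is that of Naef and Stoll \cite{NS}, who proved part (1) for $g=1$ and simply connected fibers. They deduced it for the classes that can be assembled, in the sense of \cite{CHKV}, with a one-loop class of positive degree as an ingredient. These include the Morita and Eisenstein classes. Their proof uses the topological Hochschild homology transfer and the index theorem of Dwyer, Weiss and Williams. It concerns traces, and hence graphs with a single loop. Our argument treats all graphs at once, and it requires no knowledge of their homology and no assumption on fundamental groups.

\medskip
One ingredient comes from the proof by Cohen, Klein and Sullivan \cite{CKS} that the loop product is a homotopy invariant. Their idea is that an operation built from intersections with the diagonal is governed by the homotopy pushout that splits $M\times M$ into a neighborhood of the diagonal and its complement, regarded as a diagram over $M\times M$. Two such diagrams are compared by solving a relative problem on a cylinder, after making enough room. We use the same pushout, fiberwise. We then insert a long collar between the neighborhood and the complement, and we solve a relative problem on each segment of the collar. A graph of bounded size cannot reach across the collar. Its value is therefore unchanged by the Pontrjagin--Thom map that collapses the complement. This replaces $M$ by a sphere, where the computation is immediate.

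Section 1 defines the classes and derives Theorem \ref{main} from two statements, one on invariance and one on sections. Section 2 constructs relative models and proves those statements.

\begin{remark}
We define $\kappa_x$ by the recipe indicated in \cite{NS}, namely Kontsevich's contraction applied to a cyclic $C_\infty$-model of $E$ over the forms on $B$. We prove that the model does not matter, so nothing below depends on Berglund's unpublished work. We do not treat fibers with boundary, which the one-loop theorem of \cite{NS} allows, nor the integral classes of \cite{Bia}.

Several tools are borrowed. Our models are Chen's formal connections \cite{Chen}. The Darboux lemma is Kontsevich's \cite{Kon1}, and its use for $C_\infty$-algebras follows Hamilton and Lazarev \cite{HL}. The staggered forms on the collar imitate the dual cell decompositions of \cite{CMR}. Operations of bounded range appear in \cite{JF}. The map $\theta$ in Section 1 is a chain-level version of the known rational splitting of $\operatorname{Aut}(F_g)\to\Out(F_g)$ in homology (see \cite{CHKV}).
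\end{remark}

\begin{convent}
Coefficients are rational. An \emph{oriented Poincar\'e fibration} has a connected fiber $M$ such that $H^*(M)$ is a Poincar\'e duality algebra of dimension $d\ge2$, together with a $\pi_1B$-invariant fundamental class. Rational cohomology is detected on finite complexes, so we take $B$ to be a connected finite simplicial complex. Fibrations are replaced by Kan fibrations when we take forms.

Let $A(X)$ denote Sullivan's polynomial forms, and put $k=A(B)$. An \emph{algebra} is a commutative dg $k$-algebra. Tensor products and duals of $k$-modules are taken over $k$. For a finite-dimensional local system $\cv$, let $k(\cv)$ be the module of $\cv$-valued forms. As a graded module it is finitely generated and projective: dual bases are obtained from flat frames on the stars of the vertices and a relation $\sum t_v^2q_v=1$ among the barycentric coordinates. Hence $k(-)$ respects tensor products and duals, and $k(\cv)\otimes A(X)=A(X;\cv)$ for $X$ over $B$.

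A dg module is \emph{finite} if it is a retract of a finite iterated extension of shifts of modules $k(\cv)$. It is \emph{minimal} if it is $k(\cv)$, for a graded $\cv$, with differential $\dd+D'$, where $D'$ is $k$-linear and raises form degree by at least two. A map is an \emph{equivalence} if its tensor product with every finite module is a quasi-isomorphism. For example, a weak equivalence of spaces over $B$ induces an equivalence on forms. The \emph{fiber} of a finite module is its restriction to a vertex of $B$.
\end{convent}

\section{A question about sections}

We begin with the definition of the classes. For a finite module $R$, put $W=(R[1])^\vee$, and let $L=L(W)=\prod_{r\ge1}L_r$ be the completed free graded Lie algebra on $W$ over $k$. We call $r$ the \emph{weight}.

\begin{definition}\label{model}
A \emph{model} of an algebra $A$ consists of a finite module $R$ and the following data.
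\begin{itemize}
\item A derivation $Q=Q_1+Q_2+\cdots$ of $L$, of degree one, with $Q^2=0$. Here $Q_1$ is induced by the differential of $R$, and $Q_r:W\to L_r$ is $k$-linear for $r\ge2$.
\item An element $\tau\in\prod_rA\otimes L_r$ of degree one, with
$$(\dd+Q)\tau+\tfrac12[\tau,\tau]=0,$$
whose linear term is an equivalence $i:R\to A$.
\end{itemize}
Suppose that $A$ is joined to $A(E)$ by a given chain of equivalences of algebras, where $E\to B$ is an oriented Poincar\'e fibration. An \emph{orientation} of the model is an element $\beta\in L$ of degree $1-d$ with two properties.
\begin{enumerate}
\item Its linear term $\beta_1:R\to k$ is a chain map that evaluates the cohomology of the fiber on the fundamental class. In particular $\varpi=Q\beta$ has no linear term.
\item The quadratic term $\varpi_2$ is a perfect pairing $\langle\ ,\ \rangle$ on $R$.
\end{enumerate}
An oriented model is \emph{cyclic} if $\varpi=\varpi_2$.
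\end{definition}

The duals of the $Q_r$ are the operations $m_r$ of a $C_\infty$-structure on $R$, and $\tau$ is a $C_\infty$-morphism $R\to A$. In a cyclic model, the equation $Q\varpi=0$ says that the forms $\langle m_r(\,\cdot\,,\dots,\cdot\,),\cdot\,\rangle$ are cyclically invariant. Conversely, a strictly unital cyclic $C_\infty$-model in the usual sense is cyclic in our sense, with $\beta=\langle1,\cdot\,\rangle$. In cohomology, $\beta_1$ induces $p_!$ and the pairing induces $p_!(ab)$.

For a finite set $T$ with $|T|\ge3$, let $\cc(T)$ be the corresponding term of the cyclic $C_\infty$-operad. It is spanned by trees with leaves $T$, whose vertices have valence at least three and are labeled by the dual of the cyclic Lie operad. A vertex of valence $v$ has degree $v-3$, and the differential $\partial$ splits a vertex in two. By Koszul duality \cite{GiK}, the homology of $\cc(T)$ is $\bq$, in degree zero. The complex $G_{g,n}$ is defined in the same way from connected graphs $\Gamma$ with first Betti number $g$ and $n$ numbered hairs, with coefficients in $(\det H_1\Gamma)^{\otimes d}$. Thus every graph of positive degree has a vertex of valence at least four.

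Given a cyclic model, place the form $\langle m_{v-1}(\cdots),\cdot\,\rangle$ at each vertex of valence $v$, and contract along the edges with the inverse of the pairing. This is a chain map
$$G_{g,n}\otimes_\bq R^{\otimes n}\longrightarrow k$$
\cite{Kon2,GK}, and $\kappa_x$ is the induced map in cohomology. If we use the pairing to regard one hair as an output, we obtain classes
$$
c_x(a_1,\dots,a_n)\in H^*(R)=H^*(E),\qquad x\in H_*(G_{g,n+1}),
$$
such that
\begin{equation}\label{kc}
\kappa_x(a_0,a_1,\dots,a_n)=\pm\,p_!\big(a_0\cdot c_x(a_1,\dots,a_n)\big).
\end{equation}

\begin{theorem}\label{invariance}
Every oriented Poincar\'e fibration has a strictly unital cyclic model. The classes $\kappa_x$ and $c_x$ are the same for all cyclic models of all algebras equivalent to $A(E)$, and they commute with base change.
\end{theorem}

The next definition is a fiberwise form of the diagram used in \cite{CKS}; compare \cite{Klein}.

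\begin{definition}\label{embedded}
A section $\sigma$ of an oriented Poincar\'e fibration is \emph{embedded} if there is a homotopy pushout of fibrations over $B$,
$$
\begin{CD}
S @>>> C\\
@VVV @VVV\\
B @>>\sigma> E,
\end{CD}
$$
in which $S\to B$ has fiber $S^{d-1}$, and $H_d(M)\to H_d(M,C_b)$ is an isomorphism on each fiber. We say that $p$ has \emph{embedded diagonal} if the diagonal section of $E\times_BE\to E$ is embedded.
\end{definition}

A bundle of closed topological manifolds has embedded diagonal. Indeed, by the microbundle theorem \cite{Kis,Holm}, the diagonal has a neighborhood that is an $\mathbb R^d$-bundle over $E$. Take $C$ to be the complement of the diagonal, and $S$ to be its intersection with this neighborhood.

Given an embedded section, collapsing $C$ to $B$ gives a map from $E$ to the $S^d$-fibration $E'=B\cup_SB$, the fiberwise unreduced suspension of $S$. We orient $E'$ so that this map has degree one on fibers, and we write $\sigma'$ for the image of $\sigma$.

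\begin{theorem}\label{local}
Let $\sigma$ be an embedded section, $x\in H_*(G_{g,n+1})$, and $a_1,\dots,a_n\in H^*(E)$. There are classes $a_l'\in H^*(E')$ with $\sigma'^*a_l'=\sigma^*a_l$ such that
$$
\sigma^*c_x(a_1,\dots,a_n)=\sigma'^*c_x(a_1',\dots,a_n').
$$
\end{theorem}

Theorems \ref{invariance} and \ref{local} are proved in Section 2. We also need the usual Sullivan model of an oriented $S^m$-fibration $X\to B$. There are equivalences of algebras $\Lambda\leftarrow\tilde\Lambda\to A(X)$, where
\begin{equation}\label{sphere}
\Lambda=k\oplus ky,\quad |y|=m,\qquad
\begin{cases}
\dd y\in k,\ \ y^2=0 & (m\text{ odd}),\\
\dd y=0,\ \ y^2=b\in k & (m\text{ even}).
\end{cases}
\end{equation}
Here $\tilde\Lambda=k[y]$ for $m$ odd, and $\tilde\Lambda=k[y,z]$ with $\dd z=y^2-b$ for $m$ even. The coefficient of $y$ is a chain map $\tr:\Lambda\to k$, and the pairing $\tr(ab)$ is perfect.

\begin{proof}[Proof of Theorem \ref{main}]
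\emph{Step 1: spherical fibrations.} Apply \eqref{sphere} to $E'$. The algebra $\Lambda$ is a cyclic model of itself, with $m_r=0$ for $r\ge3$. Hence $c_x=0$ for $E'$ whenever $x$ has positive degree.

For a trivalent graph, contract a spanning tree. This gives $c_x(a_1',\dots,a_n')=\pm\chi^ga_1'\cdots a_n'$, where $\chi$ is the image of the inverse pairing under multiplication. If $d$ is odd, then $\chi=0$ by symmetry, and the rational Euler class $e(S)$ is also zero. If $d$ is even, let $U$ be the Thom class of $\sigma'$, so that $\sigma'^*U=e(S)$ and $U^2=e(S)U$. The $H^*(B)$-basis of $H^*(E')$ dual to $(1,U)$ is $(U-e(S),1)$, so $\chi=2U-e(S)$. In both cases $\sigma'^*\chi=e(S)$.

\smallskip
\emph{Step 2: graphs with hairs.} Let $\phi:B'\to E$ be a map from a connected finite complex. The pullback of $p$ along $p\phi$ has the section $(\mathrm{id},\phi)$. This section is pulled back from the diagonal, so it is embedded. Base change, Theorem \ref{local} and Step 1 give
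$$
\phi^*c_x(a_1,\dots,a_n)=
\begin{cases}
0 & \text{if $x$ has positive degree,}\\
\pm\,\phi^*(e^ga_1\cdots a_n) & \text{if $x$ is a trivalent graph,}
\end{cases}
$$
with a sign independent of $\phi$. As $\phi$ is arbitrary, the same equations hold in $H^*(E)$. By \eqref{kc}, the theorem follows for graphs with at least one hair.

\smallskip
\emph{Step 3: graphs without hairs.} Here $g\ge2$. Define $\rho:\cc(T\sqcup\{*\})\to\cc(T)$ as follows. If the leaf $*$ meets a trivalent vertex, erase the leaf and smooth the vertex. Otherwise send the tree to zero. This is the chain map that substitutes a strict unit. It is a surjective quasi-isomorphism, so its kernel is acyclic. The same rule defines $\rho:G_{g,1}\to G_{g,0}$, and a strictly unital cyclic model shows that $\kappa_{x'}(1)=\kappa_{\rho x'}$.

To each one-vertex tree $\nu\in\cc(T)$ we assign, linearly and equivariantly, an element $\theta\nu\in\cc(T\sqcup\{*\})$ with
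$$
\partial\theta\nu=\theta\partial\nu,\qquad \rho\theta\nu=(|T|-2)\nu .
$$
Here $\theta$ acts on a tree by summing over its vertices. We use induction on $|T|$. The sum of $\operatorname{val}(v)-2$ over the vertices of a tree is $|T|-2$. So if $\tilde\nu$ is any lift of $(|T|-2)\nu$, then $\partial\tilde\nu-\theta\partial\nu$ is a cycle in $\ker\rho$. Correct $\tilde\nu$ by a primitive in $\ker\rho$, and average over the permutations of $T$.

Summing over the vertices of a graph now gives a chain map $\theta:G_{g,0}\to G_{g,1}$ of degree zero, with $\rho\theta=2g-2$. Therefore
$$(2g-2)\kappa_x=\kappa_{\theta x}(1),$$
and part (1) follows from Step 2. If $x$ is trivalent, then $\theta x$ is a combination of trivalent graphs. For odd $d$ each of them has value zero. For even $d$ there are no orientation signs, each of them has value $p_!(e^g)$, and their coefficients add up to $2g-2$. This proves part (2).
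\end{proof}

\section{Relative models and the proofs of Theorems \ref{invariance} and \ref{local}}

\subsection{Relative models}

We first record the linear facts that we need.

\begin{lemma}\label{linear}
\begin{enumerate}
\item Let $X\to B$ be a fibration whose fiber is connected and has finite-dimensional cohomology. There are a minimal module $R$ and a map $i:R\to A(X)$ that is an isomorphism on the cohomology of fibers, with $k\cdot1\subset R$ and $i(1)=1$. Any map from a minimal module that is an isomorphism on the cohomology of fibers is an equivalence.
\item Maps out of finite modules lift through equivalences, up to homotopy. An equivalence of finite modules is a chain homotopy equivalence. A chain map of minimal modules that is invertible on fibers is invertible.
\item Let $R_0\to A$ and $R\to A$ be equivalences, with $R_0$ minimal and $R$ finite. Then $R\cong R_0\oplus K$ with $K$ contractible, compatibly with the maps to $A$ up to homotopy.
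\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ch^q$ be the local system of fiber cohomology. Start with $k\to A(X)$, and suppose that a map from a minimal module with fiber $H^{<q}$ has been built. Let $P$ be its cone. The skeleta of $B$ give a spectral sequence converging to $H^*(k(\cv)\otimes P)$, with terms $H^a(B;\cv\otimes\ch^b)$ for $b\ge q$. Take $\cv=(\ch^q)^\vee$. The identity of $\ch^q$ yields a chain map $k(\ch^q)[-q]\to P$, which we use to attach $k(\ch^q)[-q]$. The new part of the differential lowers fiber degree, so it raises form degree by at least two. The same spectral sequence proves the last assertion.

(2) The first two statements follow from $\Hom_k(P,-)=P^\vee\otimes-$ for finite $P$. For a chain map of minimal modules, the part of form degree zero is a map of local systems, and the remaining part is nilpotent.

(3) Lift $R_0\to A$ to a homotopy equivalence $R_0\to R$. Its composite with a homotopy inverse is an automorphism of $R_0$, by (2).
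\end{proof}

Suppose that $k\cdot1\subset R$ as in (1). Let $\bar W\subset W$ be the annihilator of $1$, put $\bar L=L(\bar W)$, and choose $\xi\in W$ with $\xi(1)=1$. Strict unitality of $Q$ means that
\begin{equation}\label{unit}
Q\xi+\tfrac12[\xi,\xi]\in\bar L,\qquad Qw+[\xi,w]\in\bar L\quad(w\in\bar W).
\end{equation}
An \emph{isotopy} is a continuous $k$-linear automorphism of $L$ whose linear term is the identity.

\begin{lemma}\label{relative}
Let $i:R\to A$ be an equivalence from a finite module to an algebra.
\begin{enumerate}
\item Let $A\to A_\partial$ be a surjection of algebras, possibly with $A_\partial=0$, and let $(R_\partial,Q,\tau_\partial)$ be a model of $A_\partial$. Let $R\to R_\partial$ be a surjection compatible with the maps to $A$ and $A_\partial$. Then $Q$ extends from $L(W_\partial)$ to $L(W)$, and $\tau_\partial$ lifts to an element $\tau$, forming a model of $A$ with linear term $i$.
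\item If $A_\partial=0$ and $R$ is as in Lemma \ref{linear}(1), the model can be chosen strictly unital.
\item If two models of $A$ have the same $R$ and homotopic linear terms, then their derivations are conjugate by an isotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the kernel of the map from the cone of $i$ to the cone of $R_\partial\to A_\partial$. Then $P\otimes L_r$ is acyclic. We identify $\Hom_k(W,L_r)$ with a shift of $R\otimes L_r$.

(1) Put $\Omega=(\dd+Q)\tau+\frac12[\tau,\tau]$. Suppose that $Q$ and $\tau$ have been chosen below weight $r$, so that $Q^2|_W$ and $\Omega$ vanish below weight $r$. Choose any $Q_r$ and $\tau_r$ with the prescribed boundary values. The identities
$$[Q,Q^2]=0,\qquad (\dd+Q)\Omega+[\tau,\Omega]=Q^2\tau$$
show that the weight $r$ parts of $Q^2|_W$ and $\Omega$ form a cycle in $P\otimes L_r$. Changing $(Q_r,\tau_r)$ by an element of $P\otimes L_r$ changes this cycle by the boundary of that element. So the cycle can be made zero.

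(2) Impose \eqref{unit} and $\tau-1\otimes\xi\in\prod A\otimes\bar L_r$ throughout. The terms of $Q^2|_W$ and $\Omega$ that contain $\xi$ then cancel. The cycle lies in $P\otimes\bar L_r$, which is also acyclic.

(3) Elements $u\in A\otimes L$ of degree zero act on $\tau$ by gauge transformations, without changing $Q$. Using one of weight one, we make the linear terms equal. If the two models agree below weight $r\geq 2$, their difference in weight $r$ is a cycle in $P\otimes L_r$. It is therefore the boundary of a pair $(X,u)$. With suitable signs, the isotopy $\exp X$ and the gauge transformation $\exp u$ make the models agree through weight $r$. The infinite composite converges.
\end{proof}

Fix a minimal model $(R_0,Q_0,\tau_0)$ of $A$. For any other model, write $R=R_0\oplus K$ as in Lemma \ref{linear}(3). The \emph{split} derivation, which is $Q_0$ on $W_0$ and $Q_1$ on $(K[1])^\vee$, forms a model together with $\tau_0$. By Lemma \ref{relative}(3), the given $Q$ is isotopic to it.

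Now let $A$ be equivalent to $A(E)$. Minimal models lift through equivalences and push forward along them. So for every model, $m_2$ induces the cup product on the cohomology $H^*(M)$ of the fiber. If $\beta$ has property (1) of Definition \ref{model}, then $\varpi_2$ induces the duality pairing there. Lemma \ref{linear} now gives:
\begin{equation}\label{nondeg}
\text{$\varpi_2:R\to R^\vee[-d]$ is a homotopy equivalence, and is perfect on $R_0$.}
\end{equation}
In particular, a minimal model is oriented by the projection $\beta=\beta_1$ onto its top summand $k(\ch^d)[-d]=k[-d]$.

\subsection{Cyclic models}

The next lemma holds over any commutative dg $\bq$-algebra, provided $W$ is finitely generated and projective as a graded module.

\begin{lemma}\label{darboux}
Let $\varpi=\varpi_2+\varpi_3+\cdots\in L$, with $\varpi_2$ perfect. There is a canonical isotopy $\varphi$ with $\varphi\varpi=\varpi_2$. It commutes with change of the ground algebra, and it is the identity if $\varpi=\varpi_2$. Each component of $\varphi$ is a universal finite sum of connected contractions of the tensors $\varpi_r$ and $\varpi_2^{-1}$. If $\varpi-\varpi_2\in\bar L$, then conjugation by $\varphi$ preserves \eqref{unit}.
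\end{lemma}

\begin{proof}
Extend $X\in\Hom_k(W,L_{r-1})$ to a derivation. Since $\varpi_2$ is perfect, the map $X\mapsto X\varpi_2$ is identified with the bracket $W\otimes L_{r-1}\to L_r$. By the Dynkin--Specht--Wever theorem, the bracket has a canonical section: include $L_r$ in $W^{\otimes r}$, bracket the last $r-1$ factors from the right, and divide by $r$.

Suppose that $\varpi_r$ is the first nonzero term after $\varpi_2$. The section gives an $X$ with $X\varpi_2=\varpi_r$. The isotopy $w\mapsto w-Xw$ removes $\varpi_r$ and changes only higher terms. Repeat, and let $\varphi$ be the composite.

If $\varpi-\varpi_2\in\bar L$, then $X$ takes values in $\bar L$, and the hypothesis persists at the next step. Hence $\varphi w-w\in\bar L$ for all $w\in W$. Such isotopies form a group and preserve $\bar L$. They preserve \eqref{unit}, because \eqref{unit} implies that the derivation $Q+[\xi,\cdot\,]$ preserves $\bar L$.
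\end{proof}

Applying $\varphi$ to an oriented model gives a cyclic model with the same $R$, $i$ and $\varpi_2$. We use it to define $\kappa_x$ and $c_x$ for every oriented model. These classes depend only on $(R,Q,\beta)$ and on the map that $i$ induces in cohomology.

\begin{proof}[Proof of Theorem \ref{invariance}]
Take a strictly unital minimal model with $\beta$ linear. By \eqref{unit}, the terms of $Q\beta$ of weight at least three lie in $\bar L$. Lemma \ref{darboux} then gives a strictly unital cyclic model. By Lemma \ref{linear}(1), its base change is a model of the pulled-back fibration. A model of $A$ also pushes forward along any equivalence $A\to A'$. So it remains to compare oriented models of a single algebra.

Suppose that $(Q_t,\beta_t)$ is defined over $k[t,\dd t]$ on the constant complex $R[t,\dd t]$, and that $Q_t\beta_t$ has no linear term and a perfect quadratic term. Lemma \ref{darboux} and graph contraction apply over $k[t,\dd t]$. Hence the classes at $t=0$ and $t=1$ agree. We use two such paths. Write $\dd_t$ for the differential in $t$.

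\smallskip
(a) An isotopy has the form $\exp X$, where $X$ raises weight. Put
$$Q_t=e^{tX}(Q+\dd_t)e^{-tX},\qquad\beta_t=e^{tX}\beta .$$
Then $Q_t\beta_t=e^{tX}\varpi$ has constant quadratic term. So isotopies do not change the classes.

\smallskip
(b) Let $\beta$ and $\beta'$ be orientations for the same $Q$, such that $(1-t)\varpi_2+t\varpi_2'$ is perfect over $k[t]$. Computing with $R_0$, we find that $H^{-d}\Hom_k(R,k)=H^0(B;H_d(M))$. Thus $\beta_1'-\beta_1=Q_1\alpha$ for some $\alpha\in W$. Put
$$Q_t=Q+\dd_t,\qquad\beta_t=(1-t)\beta+t\beta'+\dd t\,\alpha .$$
Then $Q_t\beta_t$ has no linear term, and its quadratic term is perfect because $\dd t$ is nilpotent. So $\beta$ and $\beta'$ give the same classes.

\smallskip
Now take any oriented model. By \eqref{nondeg}, we may choose the splitting $R=R_0\oplus K$ to be orthogonal. By (a), we may assume that $Q$ is split. Let $\beta_0$ be the image of $\beta$ under the retraction $L(W)\to L(W_0)$. Since $K$ is contractible, the restriction of $\varpi_2$ to $K$ is $Q_1\beta_K$ for some $\beta_K\in L_2((K[1])^\vee)$. The orientations $\beta$ and $\beta_0+\beta_K$ have the same $\varpi_2$, so by (b) we may use the second one.

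For this orientation, the isotopy of Lemma \ref{darboux} is that of $(R_0,\beta_0)$, extended by the identity. All vertex tensors are then pulled back from $R_0$. So the classes are those of $(R_0,Q_0,\beta_0)$.

Finally, for any orientation of $(R_0,Q_0)$, the part of $\varpi_2$ of form degree zero is the duality pairing. The remaining part is nilpotent, so (b) applies to any two such orientations.
\end{proof}

\subsection{Application to collars and the proof of Theorem \ref{local}}

Let $\sigma$ be an embedded section. The exact sequence of $(M,C_b)$ shows that $H^q(C_b)=H^q(M)$ for $q<d$, that $H^q(C_b)=0$ for $q\ge d$, and that $H^{d-1}(C_b)\to H^{d-1}(S_b)$ is zero.

Let $\Lambda=k\oplus ky$ be the algebra \eqref{sphere} for $S$, and write $\dd y=e_S$. Let $A_C$ be the homotopy pullback of $A(C)\to A(S)\leftarrow\tilde\Lambda$. It is equivalent to $A(C)$, and it maps to $\Lambda$. Put
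$$
\ca_I=\Lambda[t,\dd t],\qquad \ca_D=\{u\in\ca_I: u(0)\in k\}.
$$
For $N\ge1$, glue $N$ copies of $\ca_I$ end to end between $\ca_D$ and $A_C$:
$$
\ca=\ca_D\times_\Lambda\ca_I\times_\Lambda\cdots\times_\Lambda\ca_I\times_\Lambda A_C .
$$
We call $\ca_D$ the piece $0$, and number the collar pieces $1,\dots,N$. The algebra $\ca$ is a homotopy pullback of $k\to\Lambda\leftarrow A_C$. By Mayer--Vietoris it is equivalent to $A(E)$. Under this equivalence, $\sigma^*$ corresponds to evaluation $\varepsilon:\ca\to k$ at $t=0$ in piece $0$. Replacing $A_C$ by $k$ gives an algebra $\ca'$ equivalent to $A(E')$. We perform all the constructions below for both algebras, with the same choices on $\ca_D$ and $\ca_I$.

\medskip
\noindent\emph{A model of $\ca$.}
Put $f=4t-3t^2$, so that $f(0)=0$, $f(1)=1$ and $\int_0^1f\,\dd t=1$. Define free dg submodules $R_D\subset\ca_D$ and $R_I\subset\ca_I$ by the bases
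\begin{align*}
R_D&:\quad 1,\quad yt,\quad \dd(yt)-e_S;\\
R_I&:\quad 1-f,\quad y(1-t),\quad f,\quad yt,\quad \dd f,\quad \dd(yt)-e_Sf .
\end{align*}
These modules are obtained from $k$ and $\Lambda$, respectively, by adding contractible summands. So both inclusions are equivalences. The boundary maps $R_D\to\Lambda$ and $R_I\to\Lambda\times\Lambda$ are onto.

The algebras $\Lambda$ and $\Lambda\times\Lambda$ are models of themselves. Let $\xi,s$ be the coordinates on $\Lambda$ dual to $1,y$. By Lemma \ref{relative}(1), there are models of $\ca_D$ and $\ca_I$, on $R_D$ and $R_I$, that extend these boundary models.

Choose also a minimal model $(R_C,Q,\tau_C)$ of $A_C$. The image of $\tau_C$ in $\Lambda\otimes L(W_C)$ has the form $1\otimes\xi_C+y\otimes s_C$. The equation for $\tau_C$ says that $\xi\mapsto\xi_C$, $s\mapsto s_C$ is a map of dg Lie algebras. The linear term of $s_C$ is a chain map $R_C\to k$ of degree $1-d$. Since the fiber of $R_C$ vanishes in degrees at least $d$, this is a map of local systems $\ch^{d-1}(C)\to\bq$. On fibers it is restriction to $S_b$, so it is zero.

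Glue the Lie algebras of the pieces along their common boundary generators, substituting $\xi_C,s_C$ at the outer end of piece $N$. The result is the completed free Lie algebra on $W_C$ and the generators
$$
\xi_j,\ s_j\quad(0\le j<N),\qquad \lambda_j\quad(1\le j\le N),\qquad \gamma_j\quad(0\le j\le N).
$$
The coordinates of piece $0$, in the order of its basis, are $\xi_0,s_0,\gamma_0$. Those of piece $j\geq 1$ are $\xi_{j-1},s_{j-1},\xi_j,s_j,\lambda_j,\gamma_j$, where $\xi_N=\xi_C$ and $s_N=s_C$. The derivations glue to a derivation $Q$. The elements $\tau$ agree on the boundaries, and so they glue as well. The underlying finite module is
$$R=R_D\times_\Lambda R_I\times_\Lambda\cdots\times_\Lambda R_I\times_\Lambda R_C,$$
and $R\to\ca$ is an equivalence by Mayer--Vietoris. We have therefore built a model of $\ca$.

Divide $W$, as a graded module, into \emph{blocks}:
\begin{align*}
V_0&=k\{\xi_0,\gamma_0\},\\
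V_j&=k\{s_{j-1},\lambda_j,\xi_j,\gamma_j\}\qquad(0<j<N),\\
V_N&=k\{s_{N-1},\lambda_N,\gamma_N\}\oplus W_C .
\end{align*}
Piece $j$ involves only the blocks $j-1$, $j$ and $j+1$. The functional $\varepsilon$ lies in $V_0$.

\medskip
\noindent\emph{An orientation.}
Let $\int:\ca\to k$ be the sum over the pieces $0,\dots,N$ of $\int_0^1\tr$, and put $\beta=\int\tau$. Apply $\int$ to the equation for $\tau$. By Stokes' formula the interior boundary terms cancel, and we obtain
\begin{equation}\label{stokes}
\varpi=Q\beta=\pm\tfrac12\int[\tau,\tau]\pm s_C .
\end{equation}
This has no linear term. The last basis element of $R_D$ represents a generator of $H^d(M)$ on each fiber, and $\beta_1$ takes the value $\pm1$ on it. After normalizing $y$, the element $\beta$ thus has property (1) of Definition \ref{model}. The same normalization works for $\ca'$.

\begin{lemma}\label{blocks}
The part of $\varpi_2$ of form degree zero is block diagonal and perfect. In particular, $\beta$ is an orientation.
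\end{lemma}

\begin{proof}
Work modulo the nilpotent dg ideal $k^{>0}$. The last basis element of each piece becomes $\pm y\,\dd t$. Our choice of $f$ gives
$$
\int_0^1(1-f)\,\dd t=0,\quad\int_0^1f\,\dd t=1,\quad\int_0^1(1-t)\,\dd f=1,\quad\int_0^1t\,\dd f=0 .
$$
So \eqref{stokes} shows that
$$
\varpi_2\equiv\sum_{j=0}^N\pm[\xi_j,\gamma_j]+\sum_{j=1}^N\pm[s_{j-1},\lambda_j]\pm(s_C)_2 .
$$
Here $\xi_N$ reduces to the coordinate on $H^0(C_b)$. For degree reasons, $(s_C)_2$ involves only the part $H$ of $R_C$ in fiber degrees $1,\dots,d-1$. Thus the form is block diagonal, and it is perfect on the orthogonal summand complementary to $H$.

Modulo $k^{>0}$, the module $H$ is a direct summand of $R$ as a complex, and its differential is zero. This uses the minimality of $R_C$ and the vanishing of the linear term of $s_C$. By \eqref{nondeg}, the form induces a homotopy equivalence from $H$ to its dual. As the differentials vanish, this is an isomorphism.
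\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The models of $\ca$ and $\ca'$ have the same blocks $V_0,\dots,V_{N-1}$. Consider a pair of tensors of the same type, one for each model, with indices in $W$ or its dual. Call the pair \emph{$w$-local} if
\begin{itemize}
\item neither tensor has a nonzero component involving two blocks whose numbers differ by more than $w$, and
\item the two tensors agree in every component that involves a block numbered less than $N-w$.
\end{itemize}
By construction, the tensors $Q_r$ for $r\ge2$ and the tensors $\varpi_r$ are $2$-local. The operator $Q_1$ is the sum of the block diagonal operator $\dd$ and a $2$-local tensor.

Sums, permutations of indices, self-contractions and $\dd$ preserve $w$-locality. Contracting a $w$-local pair with a $w'$-local pair along at least one index gives a $(w+w')$-local pair. Indeed, if a free index of the first factor lies in a block numbered less than $N-w-w'$, then the contracted index lies in a block numbered less than $N-w'$, and both factors agree in the two models. The case of a free index in the second factor is symmetric.

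By Lemma \ref{blocks}, the degree zero part of $\varpi_2$ has a $0$-local inverse. The full inverse is a geometric series in the part of positive form degree, with at most $1+\dim B$ terms. So $\varpi_2^{-1}$ is $(2\dim B)$-local.

It follows from Lemma \ref{darboux} that each vertex tensor of the associated cyclic models is $w$-local, for some $w$ depending only on its valence and on $\dim B$. The complex $G_{g,n+1}$ involves finitely many graphs, all connected. Hence the tensor $R^{\otimes n}\to R$ that computes $c_x$ is $w$-local, for a number $w$ \emph{independent of $N$}. Choose $N>w$.

Represent the classes $a_l$ by cocycles in $R$. Let $R_{<N}$ be the fiber product of the pieces $0,\dots,N-1$. The map $\varepsilon:R_{<N}\to k$ is an equivalence. Let $R'$ be the module underlying the model of $\ca'$. The restriction $R'\to R_{<N}$ is onto, and it is onto in cohomology because $\sigma'^*$ is. So there are cocycles $a_l'\in R'$ with the same image in $R_{<N}$ as $a_l$. In particular $\varepsilon a_l'=\varepsilon a_l$, and the two cocycles have the same coordinates in the blocks $0,\dots,N-1$.

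Since $\varepsilon\in V_0$ and $N>w$, locality gives an equality of forms
$$
\varepsilon\big(c_x(a_1,\dots,a_n)\big)=\varepsilon\big(c_x(a_1',\dots,a_n')\big).
$$
By Theorem \ref{invariance}, the two sides represent $\sigma^*c_x(a_1,\dots,a_n)$ and $\sigma'^*c_x(a_1',\dots,a_n')$. This proves Theorem \ref{local}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
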